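\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\Sf}{S_{\mathrm f}}
\newcommand{\GG}{\mathbf G}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Torsion homology of nonuniform lattices]{A short proof of Emery's bounds for torsion homology and $K_2$}
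\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Emery showed that, when certain Betti numbers vanish, the torsion homology of
a nonuniform arithmetic lattice is at most exponential in its covolume. We
give a short direct proof that needs neither the vanishing hypothesis nor
Gelander's theorem on simplicial models. The argument extends to $\SL_2$ over
rings of $S$-integers. For totally imaginary fields $F$ of degree $d$ it
yields $\log|K_2(\OO_F)|\le C(d)|D_F|^{3/2}$, which sharpens Emery's bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the symmetric space of $\GG(\R)$, where $\GG$ is a connected
semisimple real algebraic group and $\GG(\R)$ is center-free and without
compact factors. For a lattice $\Gamma\subset\GG(\R)$ we write $H_j(\Gamma)$
for its integral group homology. The rank of $H_j(\Gamma)$ is at most linear
in $\vol(\Gamma\bs X)$, by theorems of Gromov \cite{BGS} in the torsion-free
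case and of Samet \cite{Samet} in general.

For torsion-free arithmetic lattices, the same is true of
$\log|H_j(\Gamma)_\tors|$. This comes from simplicial models of
$\Gamma\bs X$ of linear size, constructed by Gelander \cite{Gel04} in the
noncompact case and by Fr\k{a}czyk, Hurtado and Raimbault \cite{FHR} in the
compact case. Emery \cite[Theorem 1.1]{Emery} extended the bound to nonuniform
arithmetic lattices with torsion, assuming that $H_q(\Gamma,\Q)=0$ for
$1\le q\le j$ and all irreducible lattices $\Gamma\subset\GG(\R)$. Related
bounds for hyperbolic and for negatively curved orbifolds can be found in
\cite{Senska,KS}. In \S\ref{sec:lattices} we prove Emery's theorem without his
assumption.

\begin{theorem}\label{thm:main}
For each $j\ge0$ there is a constant $C=C(\GG,j)$ such that, for every
irreducible nonuniform arithmetic lattice $\Gamma\subset\GG(\R)$, the group
$H_j(\Gamma)$ is generated by at most $C\vol(\Gamma\bs X)$ elements and
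\[
  \log|H_j(\Gamma)_\tors|\le C\,\vol(\Gamma\bs X).
\]
In particular, if $H_j(\Gamma,\Q)=0$ then
$\log|H_j(\Gamma)|\le C\vol(\Gamma\bs X)$.
\end{theorem}

The proof in \cite{Emery} applies Gelander's theorem to a torsion-free
subgroup of bounded index, and returns to $\Gamma$ through the
Lyndon--Hochschild--Serre spectral sequence. Most of its depth lies in
Gelander's theorem, whose proof requires quantitative control of the boundary
of a thick part in order to build a good cover. We use none of these steps.
A computation with matrices shows that a suitable thick part of $X$ is
contractible. We then cover it by balls indexed by points of $\GG(\R)$, on
which $\Gamma$ acts freely even if it has torsion. The cover need not be good,
because it suffices to obtain $H_j(\Gamma)$ as a direct summand of the
homology of a small complex.

Several of the ingredients are borrowed. Retracting to the thick part with a
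sum of cut-off displacements, and using only a retract of a union of balls,
are ideas from Gelander's bound for the number of generators of a lattice
\cite{Gel11}, itself inspired by \cite{BGS}. The commutator estimate is that
of Zassenhaus. Expanding all short elements at once goes back to Kazhdan and
Margulis \cite{KM}, and we do it with the moment map computation familiar from
Kempf--Ness theory. The use of Hadamard's inequality is due to Gabber (see
\cite{Soule99}). What we need of these ideas is proved below.

Emery's application concerns a totally imaginary number field $F$ of degree
$d$, with discriminant $D_F$ and $w_F$ roots of unity. Using work of Calegari
and Venkatesh \cite{CV}, he bounds $\log|K_2(\OO_F)\otimes\Z[\frac1{6w_F}]|$
by $C(d)|D_F|^2(\log|D_F|)^{d-1}$, and similarly for $S$-integers. We obtain a
smaller bound, with no prime inverted. Below, $S$ is a finite set of places
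containing the archimedean ones, $\Sf$ is its set of finite places, $\OO_F(S)$
is the ring of $S$-integers, and the norm of $S$ is $\prod_{\p\in\Sf}N(\p)$.

\begin{theorem}\label{thm:K2}
There is a constant $C(d,N)$ such that, for every totally imaginary field $F$
of degree $d$ and every $S$ of norm at most $N$,
\[
  \log|K_2(\OO_F(S))|\le C(d,N)\,|D_F|^{3/2}.
\]
In particular, $\log|K_2(\OO_F)|\le C(d,1)\,|D_F|^{3/2}$.
\end{theorem}

This is proved in \S\S\ref{sec:S}--\ref{sec:K2}. The passage to $S$-integers
and the use of trees follow \cite{Emery}, while a stability theorem of van der
Kallen takes the place of \cite{CV}. For bounds on all the groups
$K_m(\OO_F)_\tors$, away from small primes, see \cite{Soule03,BEH}. The bound
conjectured by Soul\'e in \cite{Soule03} is logarithmic in $|D_F|$, and
remains far stronger than ours.

\section{Torsion homology of nonuniform lattices}\label{sec:lattices}

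Let $G\subset\GL_n(\R)$ be a closed semisimple subgroup that has finitely many
components and is stable under transposition. Then $K=G\cap\mathrm O(n)$ is a
maximal compact subgroup, and $X=G/K$ is a complete contractible Riemannian
manifold. We normalize the Haar measure so that
$\vol(\Gamma\bs G)=\vol(\Gamma\bs X)$ for lattices acting faithfully on $X$.
Call a lattice $\Gamma\subset G$ \emph{integral} if the characteristic
polynomials of its elements have integer coefficients.

The adjoint representation identifies $\GG(\R)$ with such a group $G$, the
inner product being given by a Cartan involution. If $\Gamma$ is irreducible,
nonuniform and arithmetic, it is a standard fact that $\Gamma$ preserves a
$\Q$-form of the Lie algebra, in which a subgroup of finite index preserves a
full $\Z$-lattice (see \cite[Lemma 5.2]{Gel04}, and also
\cite[\S5.3]{Morris}). The sum of the finitely many $\Gamma$-translates of
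this $\Z$-lattice is $\Gamma$-invariant, so $\Gamma$ is integral. This is our
only use of arithmeticity.

We give matrices the inner product $\langle A,B\rangle=\tr(AB^\top)$ and the
corresponding norm. Fix $0<\eps\le\min(1/4,1/n)$ so small that $\log g$ lies
in the Lie algebra of $G$ whenever $g\in G$ and $\|g-1\|<\eps$. Fix a smooth
function $f\colon(0,\infty)\to[0,\infty)$ that tends to $\infty$ at $0$, has
$f'<0$ on $(0,\eps)$, and vanishes on $[\eps,\infty)$. For a lattice
$\Gamma\subset G$ put
\[
  \psi_\Gamma(gK)=\sum_{1\ne\gamma\in\Gamma}f\bigl(\|g^{-1}\gamma g-1\|\bigr),
  \qquad X_\Gamma=\{x\in X:\psi_\Gamma(x)<1\}.
\]
The norm is invariant under conjugation by $K$, and the sum is locally finite
because $\Gamma$ is discrete. Thus $\psi_\Gamma$ is a smooth
$\Gamma$-invariant function on $X$.

\begin{lemma}\label{lem:gradient}
If $\Gamma$ is integral, then $\psi_\Gamma$ has no critical point $x$ with
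$\psi_\Gamma(x)>0$.
\end{lemma}

\begin{proof}
After conjugating $\Gamma$ we may assume that $x=K$. The set $\Sigma$ of
elements $\gamma\ne1$ of $\Gamma$ with $\|\gamma-1\|<\eps$ is finite and
nonempty. Choose $u\in\Sigma$ with $\|u-1\|$ minimal. The eigenvalues of $u-1$
have modulus less than $1/n$. The non-leading coefficients of its
characteristic polynomial are therefore integers of modulus less than
$\binom nk n^{-k}\le1$, so they vanish. Hence $Z=\log u$ is a nonzero
nilpotent matrix in the Lie algebra of $G$.

For $\gamma\in\Sigma$, writing $[A,B]=AB-BA$, we have
\begin{align*}
  \|u\gamma u^{-1}\gamma^{-1}-1\|
  &=\|[u-1,\gamma-1]\,u^{-1}\gamma^{-1}\|\\
  &\le 2\eps(1-\eps)^{-2}\|u-1\|<\|u-1\|.
\end{align*}
By minimality $\gamma$ commutes with $u$, and hence with $Z$.

Let $\xi=[Z,Z^\top]$ and $A=\gamma-1$, where $\gamma\in\Sigma$. Since
$[Z,A]=0$, the Jacobi identity gives $[\xi,A]=[Z,[Z^\top,A]]$. The adjoint of
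$[Z,\cdot\,]$ is $[Z^\top,\cdot\,]$, so
\[
  \frac12\,\frac{d}{dt}\Big|_{t=0}\|e^{t\xi}Ae^{-t\xi}\|^2
  =\langle[\xi,A],A\rangle=\|[Z^\top,A]\|^2\ge0 .
\]
For $\gamma=u$ the inequality is strict: otherwise $Z^\top$ would commute with
$Z$, and a normal nilpotent matrix is zero. The elements outside $\Sigma$ do
not contribute to the differential of $\psi_\Gamma$ at $x$, and $f'<0$ on
$(0,\eps)$. So $\psi_\Gamma(e^{-t\xi}K)$ has negative derivative at $t=0$.
\end{proof}

Next we cover the sublevel sets of $\psi_\Gamma$ by open balls. The packing
argument is the usual one, except that it takes place in $G$.

\begin{lemma}\label{lem:packing}
Given $a>0$, there are constants $c,r,m$, depending only on $G$ and $a$, such
that for every lattice $\Gamma\subset G$ there is a subset $P=\Gamma P$ of $G$
with the following properties:
\begin{enumerate}
\item $P$ consists of at most $c\vol(\Gamma\bs G)$ orbits of $\Gamma$;
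\item the balls $B(pK,r)$, for $p\in P$, cover $\{\psi_\Gamma\le a\}$;
\item any ball of radius $r$ meets $B(pK,r)$ for at most $m$ elements $p\in P$.
\end{enumerate}
In particular, $\{\psi_\Gamma\le a\}$ is compact modulo $\Gamma$.
\end{lemma}

\begin{proof}
Choose a compact neighborhood $U=U^{-1}$ of $1$ in $G$ such that
$f(\|h-1\|)>a$ for all $h\ne1$ in $U^2$. Let
$Q=\{g\in G:\psi_\Gamma(gK)\le a\}$. For $g\in Q$ we have
$g^{-1}\Gamma g\cap U^2=\{1\}$, so the sets $\gamma gU$, for
$\gamma\in\Gamma$, are pairwise disjoint.

Consider the $\Gamma$-invariant subsets $P\subset Q$ for which the sets $pU$,
for $p\in P$, are pairwise disjoint. Each has at most
$\vol(\Gamma\bs G)/\vol(U)$ orbits, which gives (1). Take one with as many
orbits as possible. Then $Q\subset PU^2$, for otherwise we could add an orbit.
This gives (2), for any $r$ such that $U^2K/K\subset B(K,r)$.

Let $\Omega$ be the compact set $\{h\in G:\dist(hK,K)\le2r\}$. If $B(gK,r)$
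meets $B(pK,r)$, then $pU\subset g\Omega U$. So (3) holds with
$m=\vol(\Omega U)/\vol(U)$.
\end{proof}

\begin{prop}\label{prop:contractible}
If $\Gamma$ is integral, then $X_\Gamma$ is contractible.
\end{prop}

\begin{proof}
Let $\Phi_t$ be the flow of $-\nabla\psi_\Gamma$, along which $\psi_\Gamma$
does not increase. Let $a\ge1$. The set $\{\psi_\Gamma\le a\}$ is compact
modulo $\Gamma$, so the gradient is bounded on it and the flow exists for all
$t\ge0$. By compactness and Lemma~\ref{lem:gradient}, the norm of the gradient
is bounded away from $0$ on $\{1\le\psi_\Gamma\le a\}$. Hence $\Phi_t$ maps
$\{\psi_\Gamma\le a\}$ into $X_\Gamma$ for large $t$. In particular $X_\Gamma$
is nonempty.

A sphere in $X_\Gamma$ bounds a disc in $X$. The flow carries this disc into
$X_\Gamma$, while the sphere stays in $X_\Gamma$ throughout. Thus all homotopy
groups of the manifold $X_\Gamma$ vanish.
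\end{proof}

The last lemma converts a cover into a bound on homology. The action on $Y$
may have fixed points, and nothing is assumed about the topology of the sets
$V_p$ or of their intersections.

\begin{lemma}\label{lem:cover}
Let a group $\Gamma$ act by isometries on a contractible metric space $Y$.
Let $(V_p)_{p\in P}$ be an open cover of $Y$, indexed by a free $\Gamma$-set
with $v$ orbits, such that $\gamma V_p=V_{\gamma p}$. Suppose that each $V_p$
meets $V_q$ for at most $m$ indices $q$. Then $H_j(\Gamma)$ is generated by at
most $vm^j$ elements, and
\[
  \log|H_j(\Gamma)_\tors|\le vm^j\log(j+2).
\]
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the nerve of the cover and $C_\bullet$ its ordered chain
complex. A basis of $C_j$ is given by the tuples $(p_0,\dots,p_j)$,
repetitions allowed, with $V_{p_0}\cap\dots\cap V_{p_j}\ne\emptyset$. The
group $\Gamma$ permutes this basis freely, with at most $vm^j$ orbits. The
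natural map from $C_\bullet$ to the singular chains of $\mathcal N$ is an
equivariant quasi-isomorphism. As $C_\bullet$ is free over $\Z\Gamma$, the
equivariant homology $H^\Gamma_\bullet(\mathcal N)$ is the homology of
$\bar C_\bullet=\Z\otimes_{\Z\Gamma}C_\bullet$
(cf.\ \cite[\S\S VII.5, VII.7]{Brown}).

The functions $\min\{1,\dist(\,\cdot\,,Y\setminus V_p)\}$, divided by their
sum, define an equivariant map $Y\to\mathcal N$. Since $Y$ is contractible,
the composite
\[
  H_j^\Gamma(Y)\to H_j^\Gamma(\mathcal N)\to H_j^\Gamma(\mathrm{pt})=H_j(\Gamma)
\]
is an isomorphism. So $H_j(\Gamma)$ is a direct summand of
$H_j(\bar C_\bullet)$, which bounds its number of generators.

Finally, $H_j(\bar C_\bullet)$ embeds in the cokernel of
$\partial\colon\bar C_{j+1}\to\bar C_j$. This is an integer matrix of some
rank $\rho\le vm^j$, whose columns have Euclidean length at most $j+2$. The
order of the torsion of its cokernel is the greatest common divisor of its
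$\rho\times\rho$ minors. By Hadamard's inequality it is at most $(j+2)^\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lattice $\Gamma$ is integral, so $Y=X_\Gamma$ is contractible by
Proposition~\ref{prop:contractible}. Take $P\subset G$ from
Lemma~\ref{lem:packing} with $a=1$, and put $V_p=Y\cap B(pK,r)$. As $\Gamma$
acts freely on $G$, Lemma~\ref{lem:cover} applies with
$v\le c\vol(\Gamma\bs X)$.
\end{proof}

\begin{rmk}
Under Emery's assumption the constant can be taken independent of $j$. Indeed,
if $\GG(\R)$ has an irreducible lattice, then it has a cocompact irreducible
one \cite[\S\S5.6, 18.7]{Morris}, which we may take torsion-free and
orientation-preserving. The assumption therefore forces $j<\dim X$.
\end{rmk}

\section{The groups $\SL_2$ over rings of $S$-integers}\label{sec:S}

The sets $X_\Gamma$ grow when $\Gamma$ is replaced by a subgroup. This lets us
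glue them along a product of trees.

\begin{prop}\label{prop:S}
Let $F$ be totally imaginary of degree $d$, let $S$ have norm at most $N$, and
let $\Gamma=\SL_2(\OO_F(S))$. Then $H_j(\Gamma)$ is finitely generated, and
\[
  \log|H_j(\Gamma)_\tors|\le C(d,N,j)\,|D_F|^{3/2}.
\]
\end{prop}

\begin{proof}
We use the results of \S\ref{sec:lattices} for
$G=\SL_2(\C)^{d/2}\subset\GL_{2d}(\R)$. Let $T$ be the product of the
Bruhat--Tits trees of the groups $\SL_2(F_\p)$, for $\p\in\Sf$
(see \cite[\S II.1]{Serre}). It is a contractible cube complex on which
$\Gamma$ acts, and the stabilizer $\Gamma_\sigma$ of a cell $\sigma$ fixes
$\sigma$ pointwise. Each $\Gamma_\sigma$ preserves an $\OO_F$-lattice in
$F^2$, so it is discrete in $G$ and has integral characteristic polynomials.

Fix a maximal cube containing the vertex with stabilizer $\SL_2(\OO_F)$. The
stabilizer of this cube has index at most $\prod_{\p\in\Sf}(N(\p)+1)\le N^2$
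in $\SL_2(\OO_F)$. By strong approximation, every cell is $\Gamma$-equivalent
to one of the $3^{|\Sf|}\le N^2$ faces of this cube. The covolume of
$\SL_2(\OO_F)$ equals $|D_F|^{3/2}\zeta_F(2)$ times a constant depending only
on $d$ \cite{Borel}, and $\zeta_F(2)\le\zeta(2)^d$. Hence every
$\Gamma_\sigma$ is an integral lattice, with
\begin{equation}\label{eq:vol}
  \vol(\Gamma_\sigma\bs G)\le C(d)N^2|D_F|^{3/2}.
\end{equation}

Let $W_\sigma$ be the open star of the barycenter of $\sigma$ in the
barycentric subdivision of $T$. Consider the $\Gamma$-invariant set
\[
  Y=\bigcup_\sigma X_{\Gamma_\sigma}\times W_\sigma\ \subset\ X\times T .
\]
An intersection of sets $W_\sigma$ is nonempty exactly when the cells form a
chain $\sigma_0\subset\dots\subset\sigma_k$, and it is then contractible. In
this case $\Gamma_{\sigma_i}\subset\Gamma_{\sigma_0}$, so that
$\psi_{\Gamma_{\sigma_i}}\le\psi_{\Gamma_{\sigma_0}}$ and
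$\bigcap_iX_{\Gamma_{\sigma_i}}=X_{\Gamma_{\sigma_0}}$. This set is
contractible by Proposition~\ref{prop:contractible}. The open sets
$X_{\Gamma_\sigma}\times W_\sigma$ thus form a good cover of $Y$, whose nerve
is the subdivision of $T$. By the nerve theorem
\cite[Corollary 4G.3]{Hatcher}, $Y$ is contractible.

For one cell $\sigma$ in each orbit, take the set $P_\sigma\subset G$ given by
Lemma~\ref{lem:packing} for $\Gamma_\sigma$ and $a=1$. Put
$P_{\gamma\sigma}=\gamma P_\sigma$, which is well defined. The sets
$Y\cap(B(pK,r)\times W_\sigma)$, for $p\in P_\sigma$, cover $Y$. The group
$\Gamma$ permutes the pairs $(\sigma,p)$ freely, and by \eqref{eq:vol} there
are at most $cC(d)N^4|D_F|^{3/2}$ orbits. At most
$\prod_{\p\in\Sf}(N(\p)+2)\le N^2$ cells contain or are contained in a given
one, so each set of the cover meets at most $mN^2$ of its members.
Lemma~\ref{lem:cover} now gives the result.
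\end{proof}

\section{Bounds for $K_2$ of totally imaginary fields}\label{sec:K2}

Let $F$ be totally imaginary and $A=\OO_F(S)$. Recall that $K_2(A)$ is the
kernel of $\St(A)\to\SL(A)$, where $\St(A)$ is the stable Steinberg group, and
that it is central \cite[\S5]{Milnor}. Let $E\subset\St(A)$ be the subgroup
generated by the elements $x_{12}(a)$ and $x_{21}(a)$, for $a\in A$. We use
three published results.
\begin{enumerate}
\item[(a)] If $A^\times$ is infinite, then $\SL_2(A)$ is generated by
elementary matrices (Vaserstein \cite{Vas}; see also \cite{Liehl}).
\item[(b)] If $A^\times$ is infinite, then the stabilization map
$K_2(2,A)\to K_2(A)$ is surjective (van der Kallen \cite{vdK}). In particular
$K_2(A)\subset E$.
\item[(c)] For $q<|\Sf|$, the group $H^q(\SL_2(A),\R)$ is isomorphic to the
continuous cohomology of $\SL_2(\C)^{d/2}$ in degree $q$, that is, to
$H^q((S^3)^{d/2},\R)$ (Blasius, Franke and Grunewald \cite{BFG}; see
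\cite[proof of Theorem 2.1]{BY}).
\end{enumerate}
Result (c) plays the same role in \cite{Emery}. Result (b) also appears in
Hutchinson's comparison of $H_2(\SL_2(A))$ with $K_2(A)$ \cite{Hut}.

\begin{proof}[Proof of Theorem~\ref{thm:K2}]
The group $K_2(\OO_F(S))$ injects into $K_2(F)$ \cite[\S5.2]{Weibel}, so it
can only grow with $S$. Replacing $N$ by $30^dN$, we may assume that $S$
contains all places dividing $30$. Then $2$ and $3$ are units in $A$, and
$|\Sf|\ge3$. By (a) and (b) we have a central extension
\[
  1\to K_2(A)\to E\to\SL_2(A)\to1 .
\]
The element $h_{12}(2)\in E$ conjugates $x_{12}(a)$ to $x_{12}(4a)$ and
$x_{21}(4a)$ to $x_{21}(a)$ \cite[\S9]{Milnor}. So $x_{12}(3a)$ and
$x_{21}(3a)$ are commutators in $E$, and $E$ is perfect. The five-term exact
sequence of the extension therefore gives a surjection
\[
  H_2(\SL_2(A))\to K_2(A).
\]
The group on the left is finitely generated by Proposition~\ref{prop:S}, and
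has rank zero by (c). It is thus finite, and Proposition~\ref{prop:S} bounds
its order as required.
\end{proof}

\end{document}
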